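\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\BS}{\mathrm{B}\Sigma}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\row}{\mathrm{row}}

\begin{document}
\title{The Exact Height of the Quantifier Alternation Hierarchy\\ on Hereditary Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph class has bounded rank if, for some $r$, it does not transduce all trees of depth $r$.
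Gajarsk\'y, Pilipczuk, Soko{\l}owski, Stamoulis, and Toru\'nczyk conjectured that the first-order quantifier alternation hierarchy collapses on a hereditary class if and only if the class has bounded rank.
They proved this for classes closed under subgraphs, where tree rank $d$ yields alternation rank $3d$.
We prove the conjecture and determine the exact level of the collapse.
To this end, we define a \emph{degree of interaction} for graphs, named after Voigt's measure for formulas.
On an infinite hereditary class of degree $\partial$, every formula is equivalent to a Boolean combination of formulas with $\partial+1$ quantifier blocks, and $\partial$ blocks do not suffice.
For a class of rank $r$, this level is $r-1$ or $r$.
The result is new for sparse classes too: for tree rank $d$ it gives $d+1$ blocks, which is optimal.
\end{abstract}

\section{Introduction}

In \cite{GPSST} graph classes are classified by the depth of the trees that first-order logic can find in them.
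The \emph{rank} $\rk(\cC)$ of a class $\cC$ is the largest $r$ such that $\cC$ transduces all trees of depth $r$.
Classes of bounded degree, bounded pathwidth, or bounded shrub-depth have bounded rank. The class of all forests does not.

First-order formulas are commonly ordered by their number of quantifier blocks, and on finite graphs this hierarchy is strict \cite{ChandraHarel}.
On a restricted class it may collapse.
Let $\alt(\cC)$ be the least $k$ such that every formula is equivalent on $\cC$ to a Boolean combination of formulas with $k$ blocks.
For classes closed under subgraphs, $\alt(\cC)$ is finite exactly if the \emph{tree rank}, a sparse version of the rank, is finite. Moreover, tree rank $d$ implies a collapse to alternation rank $3d$ (\cite{GPSST}, Theorems~1.8 and~1.9).
The dense case is posed there as Conjecture~1.13: a class closed under induced subgraphs has finite $\alt(\cC)$ if and only if it has bounded rank.

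We prove this conjecture by computing $\alt(\cC)$.
Our invariant resembles, and is named after, a measure in Voigt's analysis of the separated fragment \cite{Voigt}.
Variables interact, in his sense, if they are connected by joint occurrences in atoms.
Groups of variables that do not interact can be treated independently.
The complexity of satisfiability is then governed by the number of quantifier blocks that one group spans, and not by the length of the prefix.

Our notion of interaction concerns vertices.
Suppose that a subset $M$ of an infinite graph is rich enough to imitate every finite piece of the graph.
The way in which two vertices are attached to $M$ predicts whether they are adjacent.
We call them \emph{linked} if the prediction is wrong, and say that they \emph{interact} if a path of links joins them.
When $M$ grows, a group of interacting vertices may break into smaller groups.
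The \emph{degree of interaction} $\partial(\cC)$ is the maximal number of nested groups that have more than one vertex.
For instance, in a forest of stars a star outside $M$ forms one group.
Once its center has joined $M$, the remaining leaves do not interact any more, so the degree is $1$.
The same holds for the complements of these forests.
If every leaf receives a further private neighbor, the degree rises to $2$.
Table~\ref{table:overview} shows the resulting hierarchy.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|c}
class & $\partial$ & $\rk$ & $\alt$\\ \hline
edgeless graphs & $0$ & $2$ & $1$\\
graphs of maximum degree at most one & $1$ & $2$ & $2$\\
the forests $\cF_d$ of Corollary~\ref{cor:sparse} & $d$ & $d+1$ & $d+1$\\
all forests & $\infty$ & $\infty$ & $\infty$
\end{tabular}
\caption{On infinite hereditary classes the hierarchy ends at level $\partial+1$.}
\label{table:overview}
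\end{table}

Several of our tools have a history.
In monadically stable graphs, links and interaction correspond to the description of forking by flips \cite{Flipper, FlipFork}.
Iterating the decomposition follows the pattern of the tree decompositions of Baldwin and Shelah \cite{BaldwinShelah}, and $\partial$ is a relative of their depth.
We assume only that the edge relation is stable, and we prove what we need.
Bounds on quantifier alternation are known for trivial strongly minimal theories \cite{GHLLM} and for mutually algebraic structures \cite{Laskowski}, which correspond to the bottom of our hierarchy.
Our lower bound uses the nested examples of Chandra and Harel \cite{ChandraHarel}, and it undoes flips with the help of added twins, a device known from \cite{DMT}.
Many dense classes can be encoded in sparse ones \cite{GajarskyMcCarty, DGP}.
This does not by itself transfer a collapse, since the encoding need not be definable in the uncolored graph.

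Our contributions are the following.\newline
(i) We define the degree of interaction of a graph class and prove $\alt(\cC) \leq \partial(\cC)+1$ for every class (Section~\ref{sec:upper}).\newline
(ii) We prove the matching lower bound for hereditary classes (Section~\ref{sec:lower}).\newline
(iii) We show that the rank is $\partial(\cC)+1$ or $\partial(\cC)+2$. This settles the conjecture (Theorem~\ref{thm:main}, Corollary~\ref{cor:conjecture}). It also replaces the bound $3d$ for sparse classes by the optimal number of $d+1$ blocks (Corollary~\ref{cor:sparse}).

The proofs of five auxiliary lemmas are given in the appendix.

\section{Preliminaries}\label{sec:prelim}

Graphs are nonempty, undirected, and without loops. We write $E(u,v) \in \{0,1\}$ for adjacency and $\oplus$ for addition modulo $2$.
A vertex set is identified with the subgraph it induces.
A \emph{colored} graph carries finitely many unary predicates.
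Two vertices are \emph{twins} if they have the same neighbors among the other vertices. This is an equivalence relation, and each twin class is a clique or an independent set.

Throughout, $\cC$ is a class of finite graphs that is closed under isomorphism and \emph{infinite}, i.e.\ contains arbitrarily large graphs.
It is \emph{hereditary} if it is closed under induced subgraphs.
By $\cC^*$ we denote the class of all graphs, finite or not, whose finite induced subgraphs all occur as induced subgraphs of members of $\cC$.
Every model of the first-order theory of $\cC$ belongs to $\cC^*$.
We call $\cC$ \emph{stable} if, for some $t$, no member has vertices $a_1, \ldots, a_t, b_1, \ldots, b_t$ such that $E(a_i,b_j)=1$ holds exactly for $i \leq j$.

The set $\Sigma_k$ consists of the prenex formulas with $k$ alternating, possibly empty quantifier blocks, the first of which is existential.
$\BS_k$ is its Boolean closure. Up to equivalence, $\BS_k \subseteq \Sigma_{k+1}$.
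We let $\alt(\cC)$ be the least $k$ such that every formula, free variables allowed, is equivalent on $\cC$ to a $\BS_k$ formula, and $\infty$ if there is no such $k$.
The usual conventions for alternation rank differ from this count by at most one.

The \emph{depth} of a rooted tree is the number of its levels; the root is on level $1$.
The class $\cC$ \emph{transduces} a class of graphs if there is one formula $\varphi(x,y)$ such that each of these graphs is an induced subgraph of the graph defined by $\varphi$ in some coloring of a member of $\cC$.
The rank $\rk(\cC)$ is the supremum of all $r$ such that $\cC$ transduces the trees of depth $r$.

We need an Ehrenfeucht--Fra\"iss\'e game that counts blocks.
Let $\nu$ be a cardinal, finite or infinite.
We write $(X,\bar a) \preceq^\nu_0 (Y,\bar b)$ if the two tuples satisfy the same quantifier-free formulas.
We write $(X,\bar a) \preceq^\nu_{k+1} (Y,\bar b)$ if every tuple $\bar c$ of at most $\nu$ vertices of $X$ has an \emph{answer} $\bar d$ in $Y$ with $(Y,\bar b\bar d) \preceq^\nu_k (X,\bar a\bar c)$.
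Sets are treated as tuples by enumerating them.

\begin{lemma}\label{lem:games}~
\begin{enumerate}[label=(\roman*)]
\item The relation $\preceq^\nu_k$ is transitive, follows from $\preceq^\nu_{k+1}$, and is preserved when corresponding entries are deleted from the tuples.
\item If $n$ is finite and $X \preceq^n_k Y$, then every $\Sigma_k$ sentence with blocks of length at most $n$ that holds in $X$ holds in $Y$.
\item Let $\nu$ be infinite, let $X,Y$ be $\nu^+$-saturated, and let $\bar a, \bar b$ have length at most $\nu$. If every $\Sigma_k$ formula true of $\bar a$ is true of $\bar b$, then $(X,\bar a) \preceq^\nu_k (Y,\bar b)$.
\end{enumerate}
\end{lemma}

\section{Interaction in graphs}\label{sec:interaction}

Until Section~\ref{sec:unstable} we assume that $\cC$ is stable, unless stated otherwise. All graphs denoted by $X$ or $Y$ in this and the next section belong to $\cC^*$.

\subsection{Separated sets of vertices}\label{sec:separated}

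A set $M \subseteq X$ is \emph{closed} in $X$ if every finite $F \subseteq X$ embeds into $M$, as an induced subgraph, by a map that fixes $F \cap M$ pointwise.
This is the usual notion of an existentially closed substructure; colors are ignored.
Closedness is transitive, and a set that is closed in $X$ is closed in every induced subgraph containing it.
Every countable subset of $X$ is contained in a countable closed set.

Let $M$ be closed in $X$. The \emph{trace} of a vertex is its set of neighbors in $M$.
An ultrafilter $\cU$ on $M$ \emph{represents} $u \in X$ if $\lim_{x \to \cU} E(x,m) = E(u,m)$ for all $m \in M$.
Such an ultrafilter exists, since closedness gives the sets $\{x \in M \mid E(x,m) = E(u,m)\}$ the finite intersection property.
The following form of stability is standard.

\begin{lemma}\label{lem:limits}
For all ultrafilters $\cU, \cV$ on subsets of $X$ we have
\[ \lim_{x \to \cU} \lim_{y \to \cV} E(x,y) = \lim_{y \to \cV} \lim_{x \to \cU} E(x,y) . \]
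\end{lemma}

If $\cU$ represents $u$ and $\cV$ represents $v$, we denote this double limit by $g_M(u,v)$. Evaluating the inner limits gives
\begin{equation}\label{eq:generic}
g_M(u,v) \;=\; \lim_{x \to \cU} E(x,v) \;=\; \lim_{y \to \cV} E(u,y) .
\end{equation}
Hence $g_M$ is symmetric and does not depend on the choice of the ultrafilters.
\emph{It is determined by the graph on $M$ and the traces of $u$ and $v$.}
In particular, it makes sense when $u$ and $v$ come from different graphs in which $M$ is closed.
For $u \in M$ a principal ultrafilter shows that $g_M(u,v) = E(u,v)$.

\begin{definition}
Distinct vertices $u,v$ form an \emph{$M$-link} if $E(u,v) \neq g_M(u,v)$.
The \emph{$M$-components} of $X$ are the connected components of the graph of $M$-links on $X \setminus M$.
Vertices in the same $M$-component \emph{interact} over $M$.
\end{definition}

Vertices of $M$ have no $M$-links. Different components are separated in the sense that an atom involving both of them says nothing beyond the two traces.

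Conversely, we can put graphs together without creating links.
Let $M$ be closed in each of the graphs $X_i$, which are otherwise disjoint.
Their \emph{sum over $M$} is their union, where $u \in X_i \setminus M$ and $v \in X_j \setminus M$, $i \neq j$, are adjacent if and only if $g_M(u,v)=1$.

\begin{lemma}\label{lem:sum}
A sum over $M$ of graphs from $\cC^*$ belongs to $\cC^*$, and $M$ is closed in it.
\end{lemma}

We write $(X,\bar a) \equiv^M_q (Y,\bar b)$ if Duplicator wins the ordinary $q$-round Ehrenfeucht--Fra\"iss\'e game in which all elements of $M$ are constants.
The graphs may be colored.
For a countable $M$, an $M$-component $K$, and a finite tuple $\bar a$ in $K$, we call the $\equiv^M_q$-class of $(M \cup K, \bar a)$ the \emph{type} of $(K,\bar a)$.
There are at most $2^{\aleph_0}$ types for $q=0$, and each round adds at most one exponentiation.
So the number of types is always at most
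\[ \kappa := \beth_\omega . \]

\begin{lemma}[Composition]\label{lem:composition}
Let $M$ be countable and closed in $X$ and in $Y$.
Let $K_1, \ldots, K_s$ be distinct $M$-components of $X$, and let $K'_1, \ldots, K'_s$ be distinct $M$-components of $Y$, where $s \geq 0$.
Assume that $(K_i,\bar a_i)$ and $(K'_i,\bar b_i)$ have the same type for every $i$.
Assume further that, for every type, the numbers of the remaining components of that type in $X$ and in $Y$ are equal or both at least $q$.
Then $(X,\bar a_1 \ldots \bar a_s) \equiv^M_q (Y,\bar b_1 \ldots \bar b_s)$.
\end{lemma}

\subsection{Degree of interaction}

\begin{definition}\label{def:degree}
A \emph{cell} is a pair $(M,K)$ such that $M \cup K$ is a graph in $\cC^*$, the set $M$ is countable and closed in it, and $K$ is its only $M$-component.
A \emph{subcell} of $(M,K)$ is a pair $(M',K')$ such that $M' \supsetneq M$ is countable and closed in $M \cup K$, and $K'$ is an $M'$-component of $M \cup K$.

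A \emph{chain} of length $e$ is a sequence $(M_0,K_0), \ldots, (M_{e-1},K_{e-1})$ of cells, each a subcell of its predecessor. It is \emph{proper} if $|K_{e-1}| \geq 2$.
The \emph{degree of interaction} $\partial(\cC)$ is the supremum of the lengths of proper chains, and $0$ if there is none.
For an unstable class we set $\partial(\cC) := \infty$.
\end{definition}

Let $\ell(\cC)$ be the supremum of the lengths of all chains.
It is positive, because $\cC^*$ has uncountable members.
If $(M,K)$ has a subcell, then $|K| \geq 2$. Therefore
\begin{equation}\label{eq:ell}
\partial(\cC) \;\leq\; \ell(\cC) \;\leq\; \partial(\cC)+1 .
\end{equation}

We can now state the main result. Its proof is completed in Section~\ref{sec:together}.

\begin{theorem}\label{thm:main}
Let $\cC$ be any infinite class of finite graphs, stable or not. Then
\[ \alt(\cC) \;\leq\; \partial(\cC)+1 \;\leq\; \rk(\cC) \;\leq\; \partial(\cC)+2 . \]
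If $\cC$ is hereditary, then $\alt(\cC) = \partial(\cC)+1$.
\end{theorem}

\section{Translation of formulas into $\BS_k$ formulas}\label{sec:upper}

\subsection{Degree of interaction and the number of quantifier blocks}\label{sec:blocks}

In this subsection we fix $q$, use no colors, and write $\preceq_k$ for $\preceq^\kappa_k$.
Let $h(M,K)$ be the maximal length of a proper chain that starts with the cell $(M,K)$, and $0$ if $|K|=1$.
If $h(M,K) \leq k+1$, then all subcells of $(M,K)$ satisfy $h \leq k$.

The plan is to show that the type of a cell with $h \leq k$ is fixed by one existential block, followed by $k$ further blocks.
The existential block chooses a new closed set and samples of all types of subcells at once.
This is why one level of the chain costs only one block.
We first observe that the game can be confined to components.

\begin{lemma}\label{lem:restriction}
Let $M$ be countable and closed in $X$ and in $Y$.
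Let $\bar a$ and $\bar b$ be nonempty tuples of length at most $\kappa$ in $M$-components $K$ of $X$ and $K'$ of $Y$, respectively.
If $(X,M,\bar a) \preceq_k (Y,M,\bar b)$, then $(M \cup K,M,\bar a) \preceq_k (M \cup K',M,\bar b)$.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being clear.
Entries from $M$ are answered by themselves, so consider a move $\bar c$ in $K$.
For each of its entries, add to $\bar c$ a finite path of $M$-links to the first entry of $\bar a$.
The answer to this longer move in $Y$ preserves adjacency and traces, and hence links.
So it lies in $K'$, and the inductive hypothesis applies to the new position.
\end{proof}

\begin{definition}
Let $h(M,K) \leq k$. A \emph{$k$-anchor} of $(M,K)$ is a nonempty set $R \subseteq K$ of size at most $\kappa$ that is connected by $M$-links and has the following property.
For every cell $(M,K')$ with $h(M,K') \leq k$ and every map $f : R \to K'$,
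\[ (M \cup K', M, f(R)) \preceq_k (M \cup K, M, R) \quad\text{implies}\quad M \cup K' \equiv^M_q M \cup K . \]
\end{definition}

\begin{lemma}\label{lem:transfer}
Let $M$ be countable and closed in $X$ and in $Y$, and let $h(M,L) \leq k$ for all $M$-components $L$ of either graph.
Let $L_1, \ldots, L_n$ be distinct $M$-components of $X$ with $k$-anchors $R_1, \ldots, R_n$, and let $R$ be the union of these anchors.
If $(Y,M,f(R)) \preceq_k (X,M,R)$ for some map $f$, then $Y$ has distinct $M$-components $L'_1, \ldots, L'_n$ such that $L'_i$ has the type of $L_i$.
\end{lemma}
\begin{proof}
Since $f$ preserves links, $f(R_i)$ is contained in one component $L'_i$.
These components are distinct.
For $k=0$, all components are singletons and $f$ is injective.
For $k \geq 1$, a path of links from $f(R_i)$ to $f(R_j)$ could be played in $Y$, and its answer would connect $R_i$ to $R_j$.
By Lemma~\ref{lem:restriction} we have $(M \cup L'_i, M, f(R_i)) \preceq_k (M \cup L_i, M, R_i)$.
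As $R_i$ is an anchor, the types agree.
\end{proof}

\begin{lemma}\label{lem:anchor}
Every cell $(M,K)$ with $h(M,K) \leq k$ has a $k$-anchor.
\end{lemma}
\begin{proof}
For $k=0$, both $K$ and $K'$ are singletons, and $R := K$ works.

Assume the lemma for $k$, and let $h(M,K) \leq k+1$.
Put $X := M \cup K$, and choose a countable closed set $M' \supsetneq M$ in $X$.
Every $M'$-component of $X$ forms a subcell and thus has a $k$-anchor.
Choose a family $\cL$ of $M'$-components that contains $q$ components of each type, or all of them if there are fewer.
Let $R$ consist of $M' \setminus M$, one $k$-anchor of each member of $\cL$, and finite paths that make $R$ connected by $M$-links.
Then $|R| \leq \kappa$.

Let $(M,K')$ be a cell with $h(M,K') \leq k+1$, put $Y := M \cup K'$, and suppose that
\begin{equation}\label{eq:anchor}
(Y,M,f(R)) \preceq_{k+1} (X,M,R) .
\end{equation}
We identify $M' \setminus M$ with its image under $f$.
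Then $M'$ is closed in $Y$.
Indeed, by \eqref{eq:anchor} every finite $F \subseteq Y$ has a copy in $X$ that fixes $F \cap M'$, and this copy can be moved into $M'$.
Consequently, the $M'$-components of $Y$ form subcells of $(M,K')$. They satisfy $h \leq k$ and have $k$-anchors.

Fix a type over $M'$ and some $n \leq q$.
If $X$ has $n$ components of this type, then $\cL$ contains $n$ of them.
Their anchors lie in $R$, so by \eqref{eq:anchor} and Lemma~\ref{lem:transfer} the graph $Y$ has $n$ such components as well.

Conversely, suppose that $Y$ has $n$ components of this type.
Play the union $R'$ of their $k$-anchors in $Y$.
By \eqref{eq:anchor} there is an answer $f'(R')$ with $(X,M',f'(R')) \preceq_k (Y,M',R')$.
Lemma~\ref{lem:transfer}, with $X$ and $Y$ exchanged, yields $n$ such components in $X$.

Lemma~\ref{lem:composition} now gives $X \equiv^{M'}_q Y$, and hence $X \equiv^M_q Y$.
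\end{proof}

At the top level, we need a closed set on which two given graphs agree.

\begin{lemma}\label{lem:common}
Let $k \geq 1$, let $X,Y$ be $\aleph_1$-saturated, and let $\bar a$, $\bar b$ be finite tuples that satisfy the same $\Sigma_k$ formulas in $X$ and $Y$, respectively.
Then $\bar a$ and $\bar b$ extend to countable tuples that satisfy the same $\Sigma_k$ formulas and enumerate closed sets.
\end{lemma}

\begin{theorem}\label{thm:upper}
$\alt(\cC) \leq \partial(\cC)+1$.
\end{theorem}
\begin{proof}
Assume that $e := \partial(\cC)$ is finite.
By compactness, it suffices to show that finite tuples $\bar a$, $\bar b$ in models $X,Y$ of the theory of $\cC$ satisfy the same formulas whenever they satisfy the same $\Sigma_{e+1}$ formulas.
We may take $X$ and $Y$ to be $\kappa^+$-saturated.
Identify the two closed sets given by Lemma~\ref{lem:common}, and call the result $M$. This identifies $\bar a$ with $\bar b$.
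By Lemma~\ref{lem:games}(iii),
\[ (X,M) \preceq_{e+1} (Y,M) \quad\text{and}\quad (Y,M) \preceq_{e+1} (X,M) . \]
All cells satisfy $h \leq e$.
Given finitely many $M$-components of $X$, play the union of their $e$-anchors and apply Lemma~\ref{lem:transfer} to the answer.
We obtain equally many components of $Y$ with the same types.
The same holds in the other direction, so $X \equiv^M_q Y$ by Lemma~\ref{lem:composition}.
Since $q$ was arbitrary, the theorem follows.
\end{proof}

\subsection{Lower bounds on the length of chains}

Next we show that a deep definable tree forces a long chain.

\begin{proposition}\label{prop:rankupper}
$\rk(\cC) \leq \ell(\cC)+1$.
\end{proposition}
\begin{proof}
Suppose that $\cC$ transduces the trees of depth $r \geq 2$.
If we mark the nodes and their levels by additional colors, the parent relation is defined by a formula $\rho(u,v)$, say of quantifier rank $q$.
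A \emph{wide tree} in a colored graph $X$ is a tree whose nodes are vertices of $X$ and which has three properties.
All leaves are on the same level, every inner node has more than $\kappa$ children, and the parent of each non-root node $u$ is the only $v \in X$ with $\rho(u,v)$.
By compactness, some colored $X \in \cC^*$ contains a wide tree of depth $r$.

From now on we regard $\rho$ as a set of pairs.
We call it \emph{invariant over $M$} in $X$ if $(X,u,v) \equiv^M_q (X,u',v')$ implies that $\rho(u,v)$ and $\rho(u',v')$ are equivalent.
Initially, $\rho$ is invariant over every set.

\begin{description}
\item[\underline{Claim:}]
Let $M$ be countable and closed in $X$, and let $\rho$ be invariant over $M$. If $X$ contains a wide tree of depth $s \geq 2$, then some $M$-component contains a wide tree of depth $s-1$.
\item[\underline{Proof:}]
Write $[v]$ for the component of $v \notin M$.
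Call a node $v \notin M$ \emph{exceptional} if it has a child $u \notin M$ with $[u] \neq [v]$.
In this case, every other vertex $v'$ for which $([v'],v')$ has the type of $([v],v)$ lies in $[u]$.
Otherwise Lemma~\ref{lem:composition} would give $(X,u,v) \equiv^M_q (X,u,v')$, and thus $\rho(u,v')$.

Suppose that three exceptional nodes $v_1,v_2,v_3$, with witnessing children $u_1,u_2,u_3$, have the same type.
Then $v_2,v_3 \in [u_1]$ and $v_3 \in [u_2]$, which contradicts $[u_2] \neq [v_2]$.
So there are at most $\kappa$ exceptional nodes.
The subtree below some child of the root therefore avoids both them and $M$. It lies in a single component.
\hfill$\Diamond$
\end{description}

Let $K$ be the component given by the claim.
By Lemma~\ref{lem:composition}, the restriction of $\rho$ to $M \cup K$ is invariant over $M$ in $M \cup K$.
It is then invariant over any larger countable closed set $M'$ of this graph, and we can apply the claim again.
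After $r-1$ applications we have a chain of length $r-1$.
\end{proof}

\section{Lower bounds on the number of quantifier blocks}\label{sec:lower}

We now turn a chain into finite graphs that are built like trees.
Sections~\ref{sec:gadgets} to~\ref{sec:hard} establish the following result.

\begin{theorem}\label{thm:lower}
Let $\cC$ be hereditary and have a proper chain of length $e \geq 1$. Then some sentence is not equivalent on $\cC$ to any $\Sigma_{e+1}$ sentence.
\end{theorem}

\subsection{Building trees of gadgets}\label{sec:gadgets}

\begin{lemma}\label{lem:exit}
If $(M',K')$ is a subcell of $(M,K)$, then some $b \in K'$ and $c \in M' \cap K$ form an $M$-link.
\end{lemma}
\begin{proof}
Since $K$ is connected by $M$-links and $K' \neq K$, there is an $M$-link between some $b \in K'$ and some $v \in K \setminus K'$.
It is not an $M'$-link, so $g_{M'}(b,v) = E(b,v) \neq g_M(b,v)$.
Let $\cU$ on $M$ represent $b$, and let $\cV$ on $M'$ represent $v$.
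By \eqref{eq:generic} and Lemma~\ref{lem:limits},
\[ g_{M'}(b,v) = \lim_{y \to \cV} E(b,y), \qquad
g_M(b,v) = \lim_{x \to \cU} \lim_{y \to \cV} E(x,y) = \lim_{y \to \cV} g_M(b,y) . \]
Hence some $c \in M'$ satisfies $E(b,c) \neq g_M(b,c)$. This vertex is not in $M$, so it lies in $K$.
\end{proof}

Fix a chain $(M_0,K_0), \ldots, (M_d,K_d)$. Write $g_j$ for $g_{M_j}$, and put $g_{-1} := 0$.
For $1 \leq j \leq d$, choose an $M_{j-1}$-link between $b_j \in K_j$ and $c_j \in M_j \cap K_{j-1}$.
For $1 \leq j \leq d+1$, choose a finite nonempty set $B_j \subseteq K_{j-1}$ that is connected by $M_{j-1}$-links and contains $b_{j-1}$ and $c_j$, as far as these are defined.
If the chain is proper, we also arrange that $|B_{d+1}| \geq 2$.
Put $B_0 := \emptyset$.

Let $W_j$ be the disjoint union of $B_j, \ldots, B_{d+1}$. Its elements serve as \emph{labels}.
For $0 \leq j \leq d$ and $w,w' \in W_j$ we define
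\[ D_j(w,w') := g_j(w,w') \oplus g_{j-1}(w,w') . \]
For $j \geq 1$, we regard $b_j$ as a label in $B_{j+1}$ and $c_j$ as a label in $B_j$. Then $D_j(b_j,c_j)=1$.

The \emph{profile} of $w \in W_{j+1}$ at level $j$ is the function $D_j(w,\cdot)$ on $W_j$.
It is \emph{active} if $j=0$ or if it is not identically zero.
Choose labels $w_{j,1}, \ldots, w_{j,p_j} \in W_{j+1}$, one for each active profile. Note that $p_j \geq 1$.
Finally, we define constants by
\[ t_{d+1} := |B_{d+1}|, \qquad s_j := t_{j+1} + |W_0| + 1, \qquad t_j := (p_j+2)\, s_j . \]

\begin{definition}\label{def:gadget}
The \emph{$(d+1)$-gadget} is the graph of $M_d$-links on $B_{d+1}$, each vertex being its own label.
For $0 \leq j \leq d$, a \emph{$j$-gadget} is built from the disjoint union of
\begin{enumerate}[label=(\alph*)]
\item the graph of $M_j$-links on $B_j$, each vertex being its own label,
\item one or more $(j+1)$-gadgets, its \emph{children}, and
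\item for each $i = 1, \ldots, p_j$, a \emph{group} of $i \cdot s_j$ isolated \emph{markers} with label $w_{j,i}$,
\end{enumerate}
by toggling the adjacency of all distinct vertices $x,y$ with $D_j(\lab(x),\lab(y))=1$.
For $j=d$ we also admit \emph{heavy} gadgets, whose last group has $s_d$ additional markers.
\end{definition}

By induction, every label in $W_j$ occurs in a $j$-gadget on a vertex that is not one of the markers in (c).
For $j \leq d$, a $j$-gadget has more than $|W_0|$ vertices.

\begin{lemma}\label{lem:realize}
Every $0$-gadget is an induced subgraph of a member of $\cC$.
\end{lemma}
\begin{proof}
We show the following for $j = d+1, \ldots, 1$.
For every $j$-gadget $G$ there is a graph in $\cC^*$ on the disjoint union of $M_{j-1}$ and the vertices of $G$ such that $M_{j-1}$ is closed in it, the $M_{j-1}$-links are the edges of $G$, and each vertex of $G$ has the same trace on $M_{j-1}$ as its label.

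For $j=d+1$ take $M_d \cup B_{d+1}$.
For $j \leq d$, form the sum $S$ over $M_j$ of the graph $M_j \cup B_j$, the graphs already obtained for the children, and a copy of $M_j \cup \{w\}$ for each marker with label $w$.
By Lemma~\ref{lem:sum}, $S \in \cC^*$ and $M_j$ is closed in $S$.
The vertices of $G$ appear in $S$, those of $B_j$ possibly inside $M_j$, and they have the same traces on $M_j$ as their labels.
So $g_j$ and $g_{j-1}$ can be computed from the labels.

The $M_j$-links among these vertices form the disjoint union in Definition~\ref{def:gadget}.
Toggling by $D_j$ turns $E \oplus g_j$ into $E \oplus g_{j-1}$.
For $j \geq 1$ it remains to restrict $S$ to $M_{j-1}$ and the vertices of $G$; the set $M_{j-1}$ is closed by transitivity.
For $j=0$, the same construction shows that $G$ is an induced subgraph of $S$.
\end{proof}

\begin{lemma}\label{lem:connected}
For $j \geq 1$, all $j$-gadgets are connected, and their diameter is bounded by a constant that does not depend on the numbers of children.
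\end{lemma}
\begin{proof}
This is clear for $j=d+1$, so let $j \leq d$.
After toggling, the edges within $B_j$ are the $M_{j-1}$-links, so $B_j$ is connected.
Every child has a vertex with label $b_j$, which is adjacent to $c_j \in B_j$.
If an edge $xy$ of a child is removed by toggling, then the labels of $x$ and $y$ have active profiles.
Take distinct markers $z$ and $z'$ with these respective profiles. Since $D_j$ is symmetric, $x,z',z,y$ is a path.
Finally, every marker has a nonzero profile and is therefore adjacent to a vertex that is not a marker.
\end{proof}

\begin{proposition}\label{prop:ranklower}
$\rk(\cC) \geq \ell(\cC)+1$.
\end{proposition}
\begin{proof}
The gadgets nested in a $0$-gadget form a tree of depth $d+2$, and every tree of this depth is a subtree of such a tree.
Color each vertex by its label and by the level $j$ at which Definition~\ref{def:gadget} introduces it.
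Inside a $j$-gadget, a formula can undo the toggling and discard the vertices introduced at level $j$.
The children are the connected components of the result, and they are definable by Lemma~\ref{lem:connected}.
By induction on $j$, we can thus define when two vertices lie in the same $j$-gadget.
Now represent each gadget by a vertex introduced at its own level, and mark these vertices.
The tree is definable on them.
By Lemma~\ref{lem:realize}, a chain of length $d+1$ therefore yields $\rk(\cC) \geq d+2$.
\end{proof}

\subsection{Replacing the colors}\label{sec:colors}

For Theorem~\ref{thm:lower} we have to find the children without the help of colors.
From now on the chain is proper, so every child is connected and has at least two vertices.
For a vertex $x$ of a $j$-gadget, $j \leq d$, let $\row(x)$ be the function $D_j(\lab(x),\cdot)$ on $W_{j+1}$.
Its value at $w$ is $0$ if the profile of $w$ is not active.
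Otherwise, it is the adjacency of $x$ to any marker $z \neq x$ with that profile.

\begin{lemma}\label{lem:twins}
In a $j$-gadget with $j \leq d$, each group of markers is contained in its own twin class, and the other members of that class lie in $B_j$.
All remaining twin classes have fewer than $s_j$ elements.
In particular, no twin class has more than $t_j$ elements.
\end{lemma}
\begin{proof}
We use downward induction. The bound $t_{d+1}$ is trivial for the $(d+1)$-gadget.

Markers in one group are twins.
Markers in different groups have different profiles, so a vertex that is not a marker distinguishes them.
Since each group has at least three markers, twins have the same row.

Let $y$ belong to a child, and let $y'$ be a neighbor of $y$ in that child before toggling.
If $x$ lies outside the child and $\row(x) = \row(y)$, then exactly one of $x,y$ is adjacent to $y'$ after toggling.
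So all twins of $y$ lie in the same child.
They have the same row as $y$, and hence were twins of $y$ before toggling. There are at most $t_{j+1} < s_j$ of them.

Any twin class that contains neither a marker nor a vertex of a child is a subset of $B_j$, and $|B_j| < s_j$.
\end{proof}

\begin{lemma}\label{lem:decode}
Let $j < d$. For every sentence $\theta$ about uncolored graphs there is a sentence $\theta'$ about uncolored graphs that holds in a $j$-gadget if and only if some child does not satisfy $\theta$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:twins}, the class of the $i$-th group is the only twin class whose size lies in the interval $[i s_j, (i+1) s_j)$. So it is definable.
A vertex $x$ has a neighbor in this class exactly if $D_j(\lab(x),w_{j,i})=1$. Hence rows are definable too.

Delete every vertex whose row is not of the form $D_j(w,\cdot)$ with $w \in W_{j+1}$. Only vertices of $B_j$ can be affected.
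For two remaining vertices $x,y$, choose $w,w' \in W_{j+1}$ with the rows of $x$ and $y$, and toggle $xy$ if $D_j(w,w')=1$.
If $\lab(y) \in W_{j+1}$, then
\[ D_j(\lab(x),\lab(y)) = D_j(w,\lab(y)) = D_j(w,w') , \]
and the same holds if $\lab(x) \in W_{j+1}$.
Thus we have undone the toggling of Definition~\ref{def:gadget}, except possibly inside $B_j$.

The result is the disjoint union of the children, the isolated markers, and a graph on a subset of $B_j$.
Since $j+1 \leq d$, the children are exactly its connected components with more than $|W_0|$ vertices.
They are definable by Lemma~\ref{lem:connected}, and we can relativize $\neg\theta$ to them.
\end{proof}

\subsection{Formalizing a hard property}\label{sec:hard}

We write $\sqcup$ for disjoint union and $mP$ for the union of $m$ disjoint copies of $P$.
The next lemma is the standard step in proofs of strictness, cf.\ \cite{ChandraHarel}.

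\begin{lemma}\label{lem:step}
Let $N,P,Z$ be finite colored graphs with $N \preceq^n_k P$, and let $m \geq (k+1)n$. Then, for every $s$,
\[ Z \sqcup mP \;\preceq^n_{k+1}\; Z \sqcup mP \sqcup sN . \]
\end{lemma}
\begin{proof}
Answer the first move $\bar a$ by itself. Then
\[ (Z \sqcup mP \sqcup sN, \bar a) \;\preceq^n_k\; (Z \sqcup (m+s)P, \bar a) \;\preceq^n_k\; (Z \sqcup mP, \bar a) . \]
For the first relation, play separately in the $s$ additional copies.
For the second, note that $\bar a$ leaves at least $kn$ of the $m$ copies untouched. So every copy entered later can be matched with a fresh one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take a proper chain of length $e = d+1$.
Given $n$, put $m := (d+2)n$.
We define $j$-gadgets $N_j, P_j$ and sentences $\theta_j$, the latter independent of $n$, such that
\[ N_j \preceq^n_{d+2-j} P_j, \qquad N_j \not\models \theta_j, \qquad P_j \models \theta_j . \]
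The games are played with the labels as colors. Toggling according to labels preserves $\preceq^n_k$.

Let $N_d$ be the ordinary $d$-gadget with $m$ children, and let $P_d$ be the heavy one.
A single vertex with label $w_{d,p_d}$ is an induced subgraph of the $(d+1)$-gadget, so these two graphs are related by $\preceq^n_1$.
Lemma~\ref{lem:step} yields $N_d \preceq^n_2 P_d$.
By Lemma~\ref{lem:twins}, we can let $\theta_d$ say that some twin class has at least $(p_d+1)s_d$ elements.

For $j<d$, let $N_j$ have $m$ copies of $P_{j+1}$ as children.
Let $P_j$ have the same children and, in addition, one copy of $N_{j+1}$.
Lemma~\ref{lem:step} gives the required relation.
Using Lemma~\ref{lem:decode}, let $\theta_j$ say that some child does not satisfy $\theta_{j+1}$.

As $\cC$ is hereditary, it contains $N_0$ and $P_0$ by Lemma~\ref{lem:realize}.
For every $n$, the sentence $\neg\theta_0$ holds in $N_0$ and fails in $P_0$, although $N_0 \preceq^n_{e+1} P_0$.
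By Lemma~\ref{lem:games}(ii), it is not equivalent on $\cC$ to a $\Sigma_{e+1}$ sentence.
\end{proof}

\subsection{Unstable classes}\label{sec:unstable}

We use one classical result \cite{BrzozowskiKnast, Thomas}:
for every $k$ there is a first-order sentence about finite words over $\{0,1\}$, in the signature with the order and the letter predicates, that is not equivalent to a $\BS_k$ sentence.

\begin{proposition}\label{prop:unstable}
If $\cC$ is unstable, then $\rk(\cC) = \infty$. If it is also hereditary, then $\alt(\cC) = \infty$.
\end{proposition}
\begin{proof}
Members of $\cC$ contain arbitrarily long sequences with $E(a_i,b_j)=1$ exactly for $i \leq j$.
By thinning out and by Ramsey's theorem, we may assume that all these vertices are distinct, and that the $a_i$ form a clique or an independent set, as do the $b_j$.
Fix one of the four combinations that occurs with unbounded length.

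Once the two sides are colored, the order of the $a_i$ is definable.
List the nodes of a tree of depth $r$ in preorder along the $a_i$, and color them by their levels.
The parent of a node is the last earlier node on the preceding level. Hence $\rk(\cC) \geq r$ for all $r$.

Now let $\cC$ be hereditary. Given a nonempty word $w = w_1 \ldots w_n$ over $\{0,1\}$, consider the string
\[ b^5 \; a^{2+w_1} b^4 \; \ldots \; a^{2+w_n} b^4 \; a^5 . \]
Let $G(w) \in \cC$ be the graph induced by taking $a_i$ or $b_i$ according to the $i$-th letter of this string.

Every run other than the first and the last is a twin class.
Indeed, a vertex of such a run has at least two neighbors and two non-neighbors on the opposite side, so it has no twin there.
Two runs on the same side are distinguished by a run between them.
The two outer runs lie in twin classes of size at least $5$.

Thus the positions of $w$ are the twin classes of size $2$ or $3$, and the size gives the letter.
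One position precedes another if and only if some vertex from a class of size $4$ is adjacent to the former and not to the latter.
So every sentence about $w$ translates into a sentence about $G(w)$.

Conversely, $G(w)$ consists of at most seven vertices per position of $w$ and ten fixed vertices, and its domain and edges are quantifier-free definable in $w$.
So a $\BS_k$ sentence about $G(w)$ translates into a $\BS_k$ sentence about $w$.
A collapse on $\cC$ would therefore imply a collapse on words.
\end{proof}

\subsection{Consequences}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:unstable} covers unstable classes, so let $\cC$ be stable.
Propositions~\ref{prop:rankupper} and~\ref{prop:ranklower} give $\rk(\cC) = \ell(\cC)+1$.
Together with \eqref{eq:ell} and Theorem~\ref{thm:upper}, this proves the inequalities.

Let $\cC$ be hereditary.
A proper chain of length $e$ implies $\alt(\cC) \geq e+1$, by Theorem~\ref{thm:lower} and $\BS_e \subseteq \Sigma_{e+1}$.
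Moreover, $\alt(\cC) \geq 1$, because ``there are two vertices'' is true in some members of $\cC$ and false in others.
Hence $\alt(\cC) \geq \partial(\cC)+1$.
\end{proof}

\begin{corollary}\label{cor:conjecture}
The quantifier alternation hierarchy collapses on a hereditary graph class if and only if the class has bounded rank.
If the class is infinite and has finite rank $r$, the hierarchy ends at level $r-1$ or $r$.
\end{corollary}
\begin{proof}
For infinite classes this follows from Theorem~\ref{thm:main}.
A class of graphs of bounded size has bounded rank, and on it $\BS_1$ formulas describe each graph and tuple up to isomorphism.
\end{proof}

The \emph{tree rank} of $\cC$ \cite{GPSST} is the largest $d$ with the following property: for some $r$, every tree of depth $d$ has a subdivision with at most $r$ new vertices per edge that is a subgraph of a member of $\cC$.
Let $\cF_d$ be the class of forests whose components can be rooted so that they have depth at most $d+1$ and each vertex on level $d$ has at most one child.

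\begin{corollary}\label{cor:sparse}
If $\cC$ has finite tree rank $d$, then $\alt(\cC) \leq d+1$.
For every $d \geq 1$, the hereditary class $\cF_d$ has tree rank $d$ and satisfies $\partial(\cF_d) = d$ and $\alt(\cF_d) = \rk(\cF_d) = d+1$.
\end{corollary}
\begin{proof}
A class of finite tree rank excludes some complete bipartite graph as a subgraph, and is therefore stable.
Moreover, $g_M(u,v)=0$ for all $u,v \notin M$. Otherwise a sum of copies of $M \cup \{u\}$ and $M \cup \{v\}$ would contain large complete bipartite graphs.
So the $M$-links are the edges outside $M$, and each child is an induced subgraph of its gadget.

Consider a chain of length $\ell \geq 2$.
In its gadgets, the copies of $c_1, \ldots, c_{\ell-1}$ and $b_{\ell-1}$ are joined by the edges $c_j b_j$ and by paths from $b_j$ to $c_{j+1}$ inside $B_{j+1}$.
They form subdivisions of all trees of depth $\ell$, with paths of bounded length.
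Hence $\ell(\cC) \leq d$, and Theorem~\ref{thm:upper} gives the first statement.

The class $\cF_d$ contains all trees of depth $d$.
A path in one of its members has fewer than $2d-1$ vertices of degree at least three, whereas the complete ternary tree of depth $d+1$ has a path with $2d-1$ such vertices.
So the tree rank is $d$, and $\ell(\cF_d) \leq d$.

Let $X$ consist of countably many copies of the tree in which the vertices on levels $1, \ldots, d-1$ have $\aleph_0$ children and those on level $d$ have one.
Take a path $v_1, \ldots, v_d$ downwards from a root. Let $K_j$ be the subtree rooted at $v_{j+1}$, and put $M_j := X \setminus K_j$.
Each $M_j$ is closed in $X$, since $K_j$ can be exchanged with infinitely many isomorphic subtrees.
These cells form a proper chain of length $d$.
Thus $\partial(\cF_d) = \ell(\cF_d) = d$, and the remaining values follow.
\end{proof}

Edgeless graphs have no links. Their class has $\partial = 0$, $\rk = 2$, and $\alt = 1$.
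So both values in Corollary~\ref{cor:conjecture} occur.

\section{Conclusion}

On a hereditary graph class, the number of quantifier blocks that first-order logic needs is determined by the depth to which groups of interacting vertices can be nested.
The upper bound covers formulas with free variables, and the lower bound is witnessed by sentences.
Sparsity plays no role in either argument.

Two questions lie outside our results.
First, the upper bound rests on compactness and says nothing about the length of the equivalent formula.
The sparse construction in \cite{GPSST} uses more alternations, but it yields formulas of elementary size under a quantitative assumption on the class.
It would be good to know whether the optimal number of blocks can be reached at that cost.
Second, we have treated graphs only.
For relations of higher arity, links would have to become tuples, and single vertices would no longer suffice as markers.

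\begin{thebibliography}{99}
\bibitem{BaldwinShelah} J.~T. Baldwin and S.~Shelah. Second-order quantifiers and the complexity of theories. \emph{Notre Dame Journal of Formal Logic} 26(3):229--303, 1985.
\bibitem{BrzozowskiKnast} J.~A. Brzozowski and R.~Knast. The dot-depth hierarchy of star-free languages is infinite. \emph{Journal of Computer and System Sciences} 16(1):37--55, 1978.
\bibitem{ChandraHarel} A.~Chandra and D.~Harel. Structure and complexity of relational queries. \emph{Journal of Computer and System Sciences} 25(1):99--128, 1982.
\bibitem{DGP} J.~Dreier, J.~Gajarsk\'y, and M.~Pilipczuk. Efficient reversal of transductions of sparse graph classes. arXiv:2601.14906, 2026.
\bibitem{DMT} J.~Dreier, N.~M\"ahlmann, and S.~Toru\'nczyk. Flip-breakability: a combinatorial dichotomy for monadically dependent graph classes. In \emph{STOC}, 2024.
\bibitem{Flipper} J.~Gajarsk\'y, N.~M\"ahlmann, R.~McCarty, P.~Ohlmann, M.~Pilipczuk, W.~Przybyszewski, S.~Siebertz, M.~Soko{\l}owski, and S.~Toru\'nczyk. Flipper games for monadically stable graph classes. In \emph{ICALP}, 2023. arXiv:2301.13735.
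\bibitem{GajarskyMcCarty} J.~Gajarsk\'y and R.~McCarty. On classes of bounded tree rank, their interpretations, and efficient sparsification. In \emph{ICALP}, 2024. arXiv:2404.18904.
\bibitem{GPSST} J.~Gajarsk\'y, M.~Pilipczuk, M.~Soko{\l}owski, G.~Stamoulis, and S.~Toru\'nczyk. Elementary first-order model checking for sparse graphs. \emph{TheoretiCS}, Article~19, 2026. Preliminary version in \emph{LICS}, 2024. arXiv:2401.16230.
\bibitem{GHLLM} S.~S. Goncharov, V.~S. Harizanov, M.~C. Laskowski, S.~Lempp, and C.~F.~D. McCoy. Trivial, strongly minimal theories are model complete after naming constants. \emph{Proceedings of the AMS} 131(12):3901--3912, 2003.
\bibitem{Laskowski} M.~C. Laskowski. Mutually algebraic structures and expansions by predicates. \emph{Journal of Symbolic Logic} 78(1):185--194, 2013.
\bibitem{FlipFork} W.~Przybyszewski and S.~Toru\'nczyk. Flipping and forking. arXiv:2505.16745, 2025.
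\bibitem{Thomas} W.~Thomas. Classifying regular events in symbolic logic. \emph{Journal of Computer and System Sciences} 25(3):360--376, 1982.
\bibitem{Voigt} M.~Voigt. A fine-grained hierarchy of hard problems in the separated fragment. In \emph{LICS}, 2017.
\end{thebibliography}

\appendix
\section*{Appendix}

\section{Details regarding Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:games}]
Parts (i) and (ii) follow directly from the definition by induction on $k$. To see that $\preceq^\nu_1$ implies $\preceq^\nu_0$, play the empty tuple.

For (iii), the case $k=0$ holds because $\Sigma_0$ is closed under negation.
Let $k \geq 1$, and let $\bar c$ be a move in $X$.
Consider the set of all negated $\Sigma_{k-1}$ formulas that are true of $\bar a\bar c$.
If we take a finite conjunction of them and existentially quantify the variables for $\bar c$, we obtain, up to equivalence, a $\Sigma_k$ formula true of $\bar a$. It is then true of $\bar b$.
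By saturation, some $\bar b\bar d$ satisfies the whole set.
Every $\Sigma_{k-1}$ formula true of $\bar b\bar d$ is now true of $\bar a\bar c$, and the inductive hypothesis applies.
\end{proof}

\section{Details regarding Section~\ref{sec:separated}}

\begin{proof}[Proof of Lemma~\ref{lem:limits}]
Suppose that the limits differ. Since $E$ is symmetric, we may assume that the left one is $1$ and the right one is $0$.
Then
\[ A := \{x \mid \lim_{y \to \cV} E(x,y)=1\} \in \cU \quad\text{and}\quad B := \{y \mid \lim_{x \to \cU} E(x,y)=0\} \in \cV . \]
Alternately choose $a_i \in A$ non-adjacent to $b_1, \ldots, b_{i-1}$, and $b_i \in B$ adjacent to $a_1, \ldots, a_i$.
Each choice is made from a finite intersection of sets in the respective ultrafilter, so it is possible.
The resulting sequences contradict stability.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
We show that every finite subset $F$ of the sum embeds into $M$ by a map fixing $F \cap M$. This implies both statements.
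We use induction on the number of summands that $F \setminus M$ meets.

Let $F_1 := (F \cap X_1) \setminus M$ be nonempty.
For finite $Z \subseteq M$, let $I_Z$ be the set of all maps $F_1 \to M$ that extend to an embedding of $F_1 \cup Z$ into $M$ fixing $Z$.
These sets are nonempty because $M$ is closed in $X_1$, and they shrink as $Z$ grows.
Take an ultrafilter that contains all of them.
Its image under evaluation at $u \in F_1$ represents $u$.

By \eqref{eq:generic}, almost all maps $f \in I_{F \cap M}$ therefore satisfy $E(f(u),v) = g_M(u,v)$ for all $u \in F_1$ and $v \in F \setminus X_1$.
Replace $F_1$ by $f(F_1)$ for one such $f$.
This gives a copy of $F$ that fixes $F \cap M$ and meets fewer summands outside $M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:composition}]
Duplicator maintains a partial matching between the components of $X$ and those of $Y$, together with a winning position in each matched pair.
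Initially, $K_i$ is matched with $K'_i$.
She copies moves in $M$, and she answers moves in matched components by the local strategy.
When Spoiler enters an unmatched component, she first matches it with an unmatched component of the same type on the other side.
The assumption on the numbers makes this possible for $q$ rounds.

At the end, corresponding vertices have the same colors and traces.
Equality and adjacency are preserved within matched components.
Between different components, adjacency is given by $g_M$, which depends only on the traces.
\end{proof}

\section{Details regarding Section~\ref{sec:blocks}}

\begin{proof}[Proof of Lemma~\ref{lem:common}]
Take variables $\bar x$ for $\bar a$ and countably many further variables $z_1, z_2, \ldots$.
Enumerate all $\Sigma_k$ formulas whose free variables are among these, and build a set $\Gamma$ in finite stages.
At each stage, add the next formula if the formulas chosen so far remain satisfiable in $X$ with $\bar x = \bar a$.
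If the added formula is $\exists \bar y\, \psi(\bar y)$ with $\psi$ quantifier free, add also $\psi(\bar z)$ for variables $\bar z$ that have not been used yet.

Satisfiability of a finite set of $\Sigma_k$ formulas, for a given value of $\bar x$, is a $\Sigma_k$ property of that value.
So such a set is satisfiable in $(X,\bar a)$ if and only if it is satisfiable in $(Y,\bar b)$.
By saturation, $\Gamma$ is realized both by a tuple extending $\bar a$ and by a tuple extending $\bar b$.

A $\Sigma_k$ formula that is true of either realization was added at its stage. Hence both realizations satisfy exactly the $\Sigma_k$ formulas in $\Gamma$.
Every existential formula that is true of a realization belongs to $\Gamma$, and so has witnesses among the entries of that realization.
Thus both sets of entries are closed.
\end{proof}

\end{document}
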